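\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Integer Plane Multiflow Maximisation:\\
One-Quarter-Approximation by Counting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Plane Multiflow Maximisation by Counting Leaves}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garg, Kumar and Seb\H{o} on
multiflows whose supply and demand edges together form a planar graph. In
polynomial time one can find an integer flow of at least a quarter, a
half-integer flow of at least half, and a multicut of at most twice the
maximum flow value. The proof needs neither the four colour theorem nor total
unimodularity. Its main step is an integer rounding that loses at most $a/2$,
where $a$ counts the faces bordered by exactly one demand edge. These faces
alone carry a half-integer flow of value $a/2$ and an integer flow of value
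at least $a/6$. If the four colour theorem is allowed, the same proof gives
$1/3$ in place of $1/4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance $(G,H,c)$ of the \emph{maximum multiflow problem} consists of a
\emph{supply graph} $G=(V,E)$, capacities $c:E\to\mathbb{R}_+$, and a
\emph{demand graph} $H=(V,F)$. Both graphs are undirected and loopless, and
parallel edges are allowed. The instance is \emph{plane} if
$G+H=(V,E\cup F)$ is planar.

A \emph{demand path} is a path of $G$ joining the two ends of an edge of $F$.
A \emph{flow} $f$ gives non-negative values to the demand paths so that the
paths through any $e\in E$ receive at most $c(e)$ in total. Its \emph{value}
$|f|$ is the sum of all these values, and $\nu^*$ denotes the largest value
of a flow. A flow is \emph{integer} or \emph{half-integer} if all its path
values are; for these two notions the capacities are assumed to be integers.

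A \emph{multicut} is a set $Q\subseteq E$ meeting every demand path. Its
capacity $c(Q)$ is at least $\nu^*$. The \emph{flow-cut gap} is the supremum,
over all plane instances, of the least multicut capacity divided by $\nu^*$.
Dividing by the best integer or half-integer flow value instead gives the
\emph{integer} and \emph{half-integer flow-cut gaps}. The
\emph{(half-)integrality gap} is the infimum of the best (half-)integer flow
value divided by $\nu^*$.

The study of plane instances goes back to Seymour \cite{Sey}, and their
integer version is NP-hard \cite{MP}. The main theorem of Garg, Kumar and
Seb\H{o} \cite[Theorem~6 of the arXiv version]{GKS} gives approximation
ratios and integrality gaps of at least $1/4$ for integer flows and $1/2$ for
half-integer flows. It also bounds the fractional, half-integer and integer
flow-cut gaps by $2$, $4$ and $8$. Their proof uses the primal-dual theorem
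of Williamson, Goemans, Mihail and Vazirani \cite{WGMV}, weighted uncrossing
in polynomial time, the total unimodularity of network matrices, the
planarity of an intersection graph of cuts, and the four colour theorem.
Huang, Mari, Mathieu, Schewior and Vygen \cite{HMMSV} independently obtained
weaker constants, also with the four colour theorem.

Later work has sharpened the constants by additional arguments. Garg and
Kumar \cite{GK} add parity corrections to the algorithm of \cite{WGMV} and
bring the half-integer flow-cut gap down to $2$. The four colour rounding of
\cite{GKS} then gives $4$ for the integer one. Schlomberg, Thiele and Vygen
\cite{STV} approximate the maximum number of edge-disjoint demand paths
within a factor $3+\varepsilon$, comparing with the integer optimum rather
than with $\nu^*$. Schlomberg \cite{Sch} derives the integrality gap $1/4$
from a topological structure lemma for laminar families of cycles, and
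improves it to slightly more than $2/7$ using the four colour theorem. The
last two papers treat much more general cycle packing problems.

We prove the whole main theorem of \cite{GKS} from three textbook facts:
plane duality, the existence of a vertex of degree at most five in a simple
planar graph, and the polynomial solvability of the fractional problem. One
lemma (Section~\ref{sec:prelim}, Lemma~\ref{lem:tree}) arranges any list of
demand paths along a tree. The leaves of this tree come from a set $A$ of
faces, those bordered by exactly one demand edge.

Counting degrees in the tree gives the flow-cut gap of $2$
(Section~\ref{sec:cut}, Theorem~\ref{thm:cut}). Choosing well-spaced edges in
the tree gives an integer flow of value at least $\nu^*-|A|/2$
(Section~\ref{sec:round}, Theorem~\ref{thm:round}). Routing around the faces
in $A$ gives a half-integer flow of value $|A|/2$ and an integer flow of
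value at least $|A|/6$ (Section~\ref{sec:faces}, Theorem~\ref{thm:faces}).
Section~\ref{sec:concl} takes the better of two flows to obtain the main
theorem.

Several ideas are borrowed. Lemma~\ref{lem:tree} is classical uncrossing
\cite{Sey,LP} followed by the tree representation of Edmonds and Giles
\cite{EG}. Section~\ref{sec:cut} is the argument of \cite{WGMV}, specialised
and written as a local-ratio induction. Making the flow discrete before
uncrossing it is taken from \cite{HMMV}. The closest predecessor of our
rounding is \cite{HMMSV}, which also takes the better of a solution on the
leaves and a solution obtained by spacing out edges in a forest, with a
payment at each branching. There the forest is that of the dual demand edges.
That rounding loses a factor $16$, and a $T$-cut packing step loses another
factor $2$. Counting the leaves of a laminar family is also central in
\cite{STV}. Our contribution is to do the spacing in the tree of the
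uncrossed cuts. There it yields a flow directly and loses only an additive
term, which is small enough to make four colours unnecessary.

\section{Preliminaries}\label{sec:prelim}

All instances below are plane. Paths and circuits are regarded as edge sets.

\medskip\noindent
{\bf Reduced Instances and Plane Duality}

An instance is \emph{reduced} if $G$ is connected, $F\ne\emptyset$, and all
capacities are positive. To reduce an instance, delete the supply edges of
capacity $0$, then delete the demand edges whose ends lie in different
components of the remaining supply graph. Each component that still contains
a demand edge is a reduced instance. The flows of the original instance are
the sums of flows of these pieces. Multicuts of the pieces, together with the
deleted supply edges, form a multicut of the same total capacity. So it is
enough to prove our bounds for reduced instances.

Fix a reduced instance and an embedding of $G+H$, and let $U$ be the set of
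faces. We give an edge and its dual the same name, so the dual graph is
$(U,E\cup F)$. For $S\subseteq U$, let $\delta(S)$ be the set of edges with
exactly one dual end in $S$, and write $\delta(u)$ for $\delta(\{u\})$. By
plane duality, the circuits of either graph are the inclusionwise minimal
non-empty cuts of the other. In particular, $\delta(S)$ is a disjoint union
of circuits of $G+H$.

Call $S\subseteq U$ \emph{good} if $|\delta(S)\cap F|=1$. The complement of a
good set is good, and duality gives the following.
\begin{quote}
\emph{Every demand path equals $\delta(S)\cap E$ for some good set $S$.
Conversely, if $S$ is good, then $\delta(S)\cap E$ contains a demand path.}
\end{quote}

A face $u$ is a \emph{leaf face} if $\{u\}$ is good. Let $A$ be the set of
leaf faces, and fix a demand path $P(u)\subseteq\delta(u)$ for each $u\in A$.
For $e\in E$ put
\[
m(e):=|\{u\in A: e\in\delta(u)\}|\in\{0,1,2\}.
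\]
Thus at most $m(e)$ of the paths $P(u)$ use $e$.

\medskip\noindent
{\bf Leaf Faces and the Tree of a List of Paths}

\begin{lemma}\label{lem:leaf}
Every good set contains a leaf face, and $|A|\ge2$.
\end{lemma}

\begin{proof}
A dual circuit contained in $F$ would be a non-empty cut of $G+H$ without
supply edges, which is impossible since $G$ is connected. So $(U,F)$ is a
forest with at least one edge, and $A$ is its set of leaves. Hence
$|A|\ge 2$. Let $S$ be good, and let $vu$ be the edge of $\delta(S)\cap F$,
with $u\in S$. Walk in the forest from $v$ to $u$ and continue, never turning
back, until a leaf is reached. No other edge of $F$ leaves $S$, so this leaf
is in $S$. \qed
\end{proof}

Given a tree $T$ and a map $\pi:U\to V(T)$, we write $T_e$ for the path of
$T$ between the images of the two dual ends of $e\in E$. This path may have
no edges.

\begin{lemma}\label{lem:tree}
From a list of $n\ge1$ demand paths, repetitions allowed, one can construct a
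tree $T$ with $n$ edges, a map $\pi:U\to V(T)$, and a demand path $P(t)$ for
each edge $t$ of $T$, with the following properties.
\begin{enumerate}
\item[a.] For $e\in E$, at least $|T_e|$ paths of the list use $e$.
\item[b.] If $e\in P(t)$, then $t\in T_e$.
\item[c.] Every leaf of $T$ belongs to $\pi(A)$.
\end{enumerate}
The construction takes time polynomial in $n$ and the size of $G+H$.
\end{lemma}

\begin{proof}
Write the listed paths as $\delta(S_i)\cap E$ with good sets
$S_1,\dots,S_n$. Suppose that two of these sets, $X$ and $Y$, \emph{cross}:
none of $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $U\setminus(X\cup Y)$ is
empty. Call a set $S$ \emph{odd} if $|\delta(S)\cap F|$ is odd. This is the
parity of the sum of the $F$-degrees in $S$, so it is additive over disjoint
unions. As $X$ is odd, one of $X\cap Y$ and $X\setminus Y$ is odd. After
complementing $Y$ if necessary, $X\cap Y$ is odd. Then $Y\setminus X$ is
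even, so $X\cup Y$ is odd.

Replace $X,Y$ by $X\cap Y,X\cup Y$. No pair of faces is separated by more of
the new sets than of the old ones. So no edge lies in more of the cuts than
before. In particular the two new cuts contain at most two demand edges in
total, and both new sets, being odd, are good. A pair with one face in
$X\setminus Y$ and the other in $Y\setminus X$ is separated by strictly fewer
sets, so $\sum_i|S_i|\,|U\setminus S_i|$ decreases. After at most $n|U|^2$
replacements no two sets cross.

Now fix a face and complement the sets that contain it. Any two sets are then
disjoint or nested. Number them so that $|S_1|\ge\dots\ge|S_n|$, and put
$S_0:=U$. The nodes of $T$ are $0,\dots,n$. For $i\ge1$, the edge $t_i$ joins
$i$ to the largest $j<i$ with $S_j\supseteq S_i$. Let $\pi(u)$ be the largest
$j$ with $u\in S_j$.

The sets containing a face $u$ form a chain, so their indices are exactly the
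nodes on the path from $0$ to $\pi(u)$. Hence the two components of $T-t_i$
have preimages $S_i$ and $U\setminus S_i$ under $\pi$, and
\[
t_i\in T_e\iff e\in\delta(S_i).
\]
This proves~a. Choosing a demand path $P(t_i)\subseteq\delta(S_i)$ gives~b.
Finally, a leaf of $T$ is by itself a component of some $T-t_i$. Its preimage
is therefore good, and Lemma~\ref{lem:leaf} gives~c. \qed
\end{proof}

\section{Multicuts versus Multiflows via Leaf Faces}\label{sec:cut}

We route flow around all leaf faces at the same rate. The next lemma shows
that this uses the capacity of a minimal multicut at no more than twice the
rate at which the flow value grows.

\begin{lemma}\label{lem:degree}
If $Q$ is an inclusionwise minimal multicut of a reduced instance, then
$\sum_{q\in Q}m(q)\le2|A|$.
\end{lemma}

\begin{proof}
By minimality, each $q\in Q$ lies on a demand path containing no other edge
of $Q$. Apply Lemma~\ref{lem:tree} to these $|Q|\ge1$ paths. By~a, each $T_q$
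$(q\in Q)$ has at most one edge. Since $Q$ meets every $P(t)$, by~b each of
the $|Q|$ edges of $T$ lies on some $T_q$. So $q\mapsto T_q$ is a bijection
from $Q$ to the edges of $T$.

The edge $T_q$ has at least $m(q)$ ends in $\pi(A)$. In a tree the numbers
$\deg(x)-2$ add up to $-2$, and by~c they are non-negative outside $\pi(A)$.
Therefore
\[
\sum_{q\in Q}m(q)\le\sum_{x\in\pi(A)}\deg_T(x)\le2|\pi(A)|-2\le2|A|,
\]
as claimed. \qed
\end{proof}

\begin{theorem}\label{thm:cut}
Every plane instance has a flow $f$ and a multicut $Q$ with $c(Q)\le2|f|$.
For rational capacities they can be found in polynomial time.
\end{theorem}

\begin{proof}
We use induction on $|E|$, and may assume that the instance is reduced. Let
$\varepsilon$ be the minimum of $c(e)/m(e)$ over the edges with $m(e)>0$, and
put $c':=c-\varepsilon m\ge0$. Some edge has $c'(e)=0$, so $(G,H,c')$ reduces
to instances with fewer supply edges. By induction it has a flow $f'$ and a
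multicut $Q$ with $c'(Q)\le2|f'|$. Remove edges from $Q$ until it is a
minimal multicut of $(G,H)$; the inequality still holds.

Adding $\varepsilon$ to $f'$ on $P(u)$ for each $u\in A$ gives a flow $f$ for
the capacities $c$. By Lemma~\ref{lem:degree},
\[
c(Q)=c'(Q)+\varepsilon\sum_{q\in Q}m(q)\le2|f'|+2\varepsilon|A|=2|f|.
\]
Each such step deletes a supply edge, so there are at most $|E|$ steps in
all. Since $\varepsilon$ is a current capacity or half of one, the common
denominator of the capacities at most doubles in a step. The running time is
thus polynomial. \qed
\end{proof}

\section{From Fractional to Integer with an Additive Loss}\label{sec:round}

We want to keep about one in $2k$ edges of a tree, and no more than this
share of any path. Taking every $2k$-th level can fail only just below a
branching, and discarding $k$ edges for each extra branch repairs
this.\footnote{Lemma~\ref{lem:space} is an edge analogue of the bound of
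\cite{RLC} on distance domination in a tree with a given number of leaves,
which becomes a packing bound through \cite{MM}.}

\begin{lemma}\label{lem:space}
Let $T$ be a tree with $n\ge1$ edges and $\ell$ leaves, and let $k\ge1$ be an
integer. In polynomial time one can find a set $R$ of edges of $T$ with
\[
|R|\ge\frac{n}{2k}-\frac{\ell-2}{2}
\]
such that, for each integer $b\ge0$, every path of $T$ with at most $2kb$
edges contains at most $b$ edges of $R$.
\end{lemma}

\begin{proof}
Root $T$ at a leaf. At each node that has children, call one of the edges to
its children \emph{main} and the others \emph{side} edges. There are $\ell-2$
side edges. For each of them, mark it and the next $k-1$ edges met when
descending along main edges, stopping early if a leaf is reached. At most
$k(\ell-2)$ edges are marked. Moreover:
\begin{quote}
$(*)$ \emph{If a descending path begins with a side edge and has at most $k$
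edges, then its last edge is marked.}
\end{quote}
Indeed, it is marked on account of the last side edge of the path.

The \emph{depth} of an edge is the distance of its lower end from the root.
Split the unmarked edges into $2k$ classes by depth modulo $2k$, and let $R$
be a largest class. It has the required size.

We claim that a path $W$ whose first and last edges are distinct members of
$R$ has more than $2k$ edges. If $W$ is descending, then $|W|-1$ is a
positive multiple of $2k$. Otherwise $W$ consists of two descending paths
from a common node, of lengths $p,q\ge1$ with $p\equiv q\pmod{2k}$. One of
them, say the one of length $p$, begins with a side edge, so $p>k$ by $(*)$.
Now either $q=p$, or the larger of $p$ and $q$ exceeds $2k$. In both cases
$p+q>2k$, which proves the claim.

Along any path, the positions of consecutive members of $R$ thus differ by at
least $2k$. So a path containing $b+1$ of them has more than $2kb$ edges.
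\qed
\end{proof}

\begin{theorem}\label{thm:round}
In a reduced instance with integer capacities, an integer flow $g$ with
$|g|\ge\nu^*-|A|/2$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Linear programming and path decomposition give, in polynomial time, a maximum
flow with values $x_1,\dots,x_k$ on polynomially many demand paths
$P_1,\dots,P_k$ \cite[Chapter~70]{Schr}. Let $g_0$ be the integer flow with
values $\lfloor x_i\rfloor$, and let $c_0(e)$ be the integer capacity that it
leaves unused on $e$.

Make a list in which $P_i$ occurs $\lfloor2k(x_i-\lfloor x_i\rfloor)\rfloor$
times. At most $2k\,c_0(e)$ listed paths use an edge $e$. The length $n$ of
the list is less than $2k^2$. Each of the $k$ multiplicities was rounded down
by less than $1$, so
\[
\frac{n}{2k}\ge\nu^*-|g_0|-\frac12 .
\]
If $n=0$, then $g:=g_0$ suffices, since $|A|\ge2$.

Otherwise apply Lemma~\ref{lem:tree} to the list, and Lemma~\ref{lem:space}
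to the resulting tree $T$. Let $g$ be $g_0$ plus one unit on $P(t)$ for each
$t\in R$. By Lemma~\ref{lem:tree}a we have $|T_e|\le2k\,c_0(e)$, so $T_e$
contains at most $c_0(e)$ edges of $R$. By Lemma~\ref{lem:tree}b, at most
$c_0(e)$ of the added units use $e$. Hence $g$ respects the capacities. By
Lemma~\ref{lem:tree}c the tree has at most $|A|$ leaves, and so
\[
|g|=|g_0|+|R|\ge|g_0|+\frac{n}{2k}-\frac{|A|-2}{2}\ge\nu^*-\frac{|A|-1}{2},
\]
which is more than required. \qed
\end{proof}

\section{From Leaf Faces to Half-Integer and Integer Flows}\label{sec:faces}

When the loss $|A|/2$ is large, the leaf faces themselves provide large
flows.

\begin{theorem}\label{thm:faces}
In a reduced instance with integer capacities, a half-integer flow $h$ with
$|h|=|A|/2$ and an integer flow $h'$ with $|h'|\ge|A|/6$ can be found in
polynomial time.
\end{theorem}

\begin{proof}
For $h$, send $1/2$ along $P(u)$ for each $u\in A$. An edge $e$ carries at
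most $m(e)/2\le1\le c(e)$.

For $h'$, take the subgraph of the dual induced by $A$, ignoring loops and
multiplicities. It is planar. Repeatedly choose a vertex of degree at most
five and delete it together with its neighbours. The chosen vertices form a
stable set $I$ with $|I|\ge|A|/6$. The cuts $\delta(u)$ $(u\in I)$ are
pairwise disjoint, so we can send one unit along each $P(u)$ with $u\in I$.
\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

The main theorem of \cite{GKS} now follows.

\begin{theorem}\label{thm:main}
For every plane instance with integer capacities, one can find in polynomial
time an integer flow $f_1$, a half-integer flow $f_2$ and a multicut $Q$ such
that
\[
|f_1|\ge\nu^*/4,\qquad|f_2|\ge\nu^*/2,\qquad c(Q)\le2\nu^*.
\]
Consequently, integer and half-integer plane multiflow maximisation have
approximation algorithms of ratios $1/4$ and $1/2$, and the integrality and
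half-integrality gaps are at least $1/4$ and $1/2$. Moreover,
$c(Q)\le8|f_1|$ and $c(Q)\le4|f_2|$, and the fractional, half-integer and
integer flow-cut gaps are at most $2$, $4$ and $8$.
\end{theorem}

\begin{proof}
We may assume that the instance is reduced. Take $Q$ from
Theorem~\ref{thm:cut}, which also gives the fractional flow-cut gap for
arbitrary real capacities. With the flows of Theorems~\ref{thm:round}
and~\ref{thm:faces}, let $f_1$ be the better of $g$ and $h'$, and let $f_2$
be the better of $g$ and $h$. Then
\[
\nu^*\le|g|+|A|/2\le|g|+3|h'|\le4|f_1|
\quad\text{and}\quad
\nu^*\le|g|+|h|\le2|f_2|.
\]
The other assertions follow, since no flow has value above $\nu^*$. \qed
\end{proof}

\noindent
{\bf a. Integrality gap}: A loopless planar graph can be coloured with four
colours in polynomial time \cite{RSST}. Using this in
Theorem~\ref{thm:faces} gives $|h'|\ge|A|/4$, and hence
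$\nu^*\le|g|+2|h'|\le3|f_1|$. So there is a $1/3$-approximation algorithm,
and with the upper bound of \cite{GKS} the integrality gap lies in
$[1/3,1/2]$. For plane multiflows this improves on the ratio
$1/(3+\varepsilon)$ of \cite{STV} and on the gap bound of \cite{Sch}. We have
not been able to compare it with the recent dissertation \cite{SchD}.

\medskip\noindent
{\bf b. Flow-cut gaps}: The half-integer and integer bounds in
Theorem~\ref{thm:main} are those of \cite{GKS}. With four colours the integer
one becomes $6$. The sharper bounds $2$ and $4$ due to \cite{GK} are not
reproved here.

\medskip\noindent
{\bf c. Half-integer to integer}: The proof in \cite{GKS} passes through a
rounding of half-integer flows to integer flows that loses a factor $2$. This
is the step that uses four colours. We bypass it and do not reprove it: both
of our flows are compared directly with $\nu^*$.

\end{document}
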